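\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcounter{chap}
\newcommand{\chap}[1]{\refstepcounter{chap}\bigskip\bigskip
  \begin{center}{\scshape Chapter \thechap}\\[4pt]{\large\bfseries #1}\end{center}}
\numberwithin{section}{chap}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\NN}{\mathcal{N}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\ep}{\varepsilon}

\title[The tunnel number one Berge Conjecture]{A short proof of the Berge Conjecture\\ for tunnel number one knots}
\author{Claude}
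\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 57K30}
\keywords{Berge Conjecture, doubly primitive, Heegaard splittings, lens spaces, waves}

\begin{document}

\begin{abstract}
Let $M$ be $S^3$ or the connected sum of $S^2\times S^1$ and a lens space. Li, Moriah and Pinsky proved that a tunnel number one knot in $M$ which has irreducible exterior and a non-trivial lens space surgery is doubly primitive. We give a short proof of their theorem. It replaces their analysis of train tracks by a few minimal choices and by elementary facts about arcs in a pair of pants.
\end{abstract}

\maketitle

\section*{\bf Introduction}

It is an old problem to decide which knots produce lens spaces under Dehn surgery. In this paper a lens space is any closed orientable $3$-manifold of Heegaard genus at most one. Non-trivial surgery on a non-trivial knot in $S^3$ never gives $S^2\times S^1$, by Gabai \cite{Ga1}, and never gives $S^3$, by Gordon and Luecke \cite{GL}. Other lens spaces do occur. Moser \cite{Mo} found those which come from torus knots, and Bleiler--Litherland \cite{BL}, Wang \cite{Wang} and Wu \cite{Wu} found those which come from satellite knots.

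The expected general answer is due to Berge \cite{Be1}. A curve on the boundary of a handlebody is \emph{primitive} if it crosses the boundary of some compressing disk exactly once. A knot is \emph{doubly primitive} if it is isotopic to a curve on a genus two Heegaard surface which is primitive on both sides. Surgery along the surface slope then gives a lens space.

\begin{conj}[The Berge Conjecture]
Every knot in $S^3$ with a non-trivial lens space surgery is doubly primitive.
\end{conj}

The conjecture is open. Greene \cite{Gr} showed that it predicts the right lens spaces, and Schmalian and Sivek \cite{SS} recently verified it for knots of genus at most five. The analogous statement for $S^2\times S^1$ was conjectured in \cite{Gr} and \cite{BBL}.

A knot has \emph{tunnel number one} if its exterior has Heegaard genus two. For such knots, Li, Moriah and Pinsky \cite{LMP} proved both conjectures. Our purpose is to give a short proof of their theorem, in its full generality.

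\begin{thm}\label{thm:main}
Let $M$ be $S^3$ or $(S^2\times S^1)\# L(r,s)$, where $L(r,s)$ is any lens space. Let $K\subset M$ be a knot of tunnel number one whose exterior is irreducible. If $K$ has a non-trivial lens space surgery, then $K$ is doubly primitive. If the surgery slope is integral, it is the surface slope of a doubly primitive position of $K$.
\end{thm}

The proof in \cite{LMP}, which is the only one we know of, takes about seventy pages. It places one curve of a Heegaard diagram on a train track, sorts the tracks into four configurations, and follows sequences of wave moves through each of them.

We use no statement from \cite{LMP}. Apart from standard facts, we need three published results, all of which are also used there:
\begin{itemize}
\item the existence of waves in genus two diagrams of $M$ (Theorem~\ref{thm:wave});
\item Gabai's theorem on surgery in a solid torus (Theorem~\ref{thm:gabai});
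\item the fact that genus two splittings of lens spaces are stabilized (Theorem~\ref{thm:BO}).
\end{itemize}
We do not need the Cyclic Surgery Theorem \cite{CGLS}, its analogue for reducible fillings \cite{BZ}, or Berge's classification \cite{Be2} of knots in solid tori.

\medskip
\noindent{\bf Idea of the proof.}
A genus two splitting of the knot exterior extends to splittings $(V,W)$ of $M$ and $(V',W)$ of the lens space. The handlebodies $V$ and $V'$ share a meridian $\gamma$. There are meridians $\delta$ of $W$ and $p$ of $V'$ which cross once, and we choose them to meet $\gamma$ as little as possible. If $p$ misses $\gamma$, the theorem follows quickly.

Otherwise $\gamma$ contains arcs which leave $p$ and return on the same side. The curve $\delta$ cuts these arcs into pieces, which we call \emph{guards}. In a diagram of $M$ which contains the guards, there is no wave on the $W$ side, so there is one on the $V$ side. We simplify the meridians of $V$ until the returning arcs disappear. At that moment some meridian of $V$ is the union of an arc missing $\delta$ and an arc missing $p$. From this we deduce that the dual knot is one-bridge in the lens space, which is enough.

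\medskip
\noindent{\bf Relation to earlier work.}
Several of these ideas come from \cite{LMP}: choosing a minimal stabilizing pair, compressing its disk along $\gamma$, and using arcs of $\gamma$ to block waves. Lemma~\ref{lem:criteria}(2) is a variant of the criterion in \cite[Section~1.2]{LMP}. Our case of a single guard corresponds to the configuration of \cite[Section~3.5]{LMP}, where the two meridians of $W$ also exchange roles and Gabai's theorem is also applied.

The relation between doubly primitive knots and one-bridge dual knots, and the use of waves in this problem, are due to Berge \cite{Be1}; see also \cite[Section~4]{BBL}. Slopes determined by waves are studied in \cite{Be3}. Moving through triples of disks is the point of view of Cho and McCullough \cite{CM}, and the two-level position in the proof of Lemma~\ref{lem:criteria} is that of \cite{CMS}.

What we add is the description of the guards in Lemma~\ref{lem:guards}, the use of product structures to exploit it, and the single minimal counterexample of Chapter~\ref{ch:proof}, which handles all configurations together.

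\medskip
\noindent{\bf Plan of the paper.}
Chapter~\ref{ch:prelim} collects facts about curves in genus two and reduces the theorem to showing that the surgery slope is \emph{primitive} (Definition~\ref{def:primitive}). Chapter~\ref{ch:guards} constructs the guards. Chapter~\ref{ch:proof} completes the proof.

\chap{Preliminaries}\label{ch:prelim}

Throughout, $\Sigma$ is a closed oriented surface of genus two and $\NN(\cdot)$ denotes a regular neighborhood. A \emph{curve} is a non-separating simple closed curve in $\Sigma$, considered up to isotopy, and $i(x,y)$ is the geometric intersection number. We say that $x$ \emph{meets} $y$ if $i(x,y)>0$, and that it \emph{misses} $y$ otherwise. Curves are drawn pairwise in minimal position and without triple points.

\section{Seams, links and loops}

A \emph{triple} consists of three distinct disjoint curves. It cuts $\Sigma$ into two pairs of pants, and the two sides of each of its curves lie in different pants. Any other curve $x$ is cut into \emph{seams}, which join two different curves of the triple, and \emph{loops}, which return to the same one. A seam joining $c_1$ to $c_2$ is a \emph{$c_1c_2$-seam}. The number of arcs of each type in a pair of pants is determined by the three intersection numbers, so it is the same in both pants. Disjoint arcs of the same type are parallel.

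\begin{definition}
A \emph{resolution} $(c;c_1,c_2)$ of a curve $c$ is a triple containing $c$. Its \emph{waves} are the two arcs, one in each pair of pants, which have both ends on $c$ and separate $c_1$ from $c_2$. A curve $x$ \emph{avoids} the resolution if
\[ i(x,c)\ \ge\ i(x,c_1)+i(x,c_2), \]
and \emph{selects} it if the inequality is strict.
\end{definition}

Surgery on $c$ along either wave gives $c_1$ and $c_2$. Thus $x$ avoids the resolution if and only if it can be drawn disjoint from a wave. Equivalently, its arcs in the pants are all $cc_1$-seams, $cc_2$-seams or loops at $c$. It selects the resolution if, in addition, loops occur.

Let $\Sigma_c$ be $\Sigma$ cut along $c$, with boundary circles $c^+$ and $c^-$. The arcs of $x$ in $\Sigma_c$ are its \emph{edges at $c$}. An essential arc in $\Sigma_c$ is a \emph{link} if it joins $c^+$ to $c^-$, and a \emph{loop} otherwise. So $x$ has a loop at $c$ exactly when it crosses $c$ in both directions. Two arcs are \emph{parallel} if they are properly isotopic in $\Sigma_c$. Collapsing each of $c^\pm$ to a point gives a torus $T_c$ with two marked points, in which loops become circles.

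\begin{lemma}\label{lem:avoid}
Suppose that $x$ avoids $(c;c_1,c_2)$.
\begin{enumerate}
\item Each link of $x$ at $c$ crosses $c_1\cup c_2$ exactly once. In particular, if $i(x,c)=1$, then $x$ meets $c_1$ or $c_2$ exactly once.
\item Suppose that a curve $y$ with $i(x,y)=1$ has a $c_1c_2$-seam. Then $x$ consists of $cc_1$-seams and $cc_2$-seams. When $x$ is oriented, these all run towards $c$ in one pair of pants and away from $c$ in the other. So $x$ crosses each curve of the triple in one direction only.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the list of possible arcs. In (2), a loop of $x$ at $c$ would occur in both pants and would cross a seam of $y$ in each, so there is none. Hence $x$ crosses $c$ and $c_1\cup c_2$ alternately, changing pants each time.
\end{proof}

\begin{lemma}\label{lem:torus}\hfill
\begin{enumerate}
\item If $x$ has a loop at $c$, then its loops at $c$ are the waves of a resolution. The curve $x$ selects this resolution and avoids no other resolution of $c$. A curve disjoint from $x$ avoids this resolution too, and selects it if it has a loop at $c$.
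\item Two disjoint non-parallel links $\sigma,\tau$ cut $\Sigma_c$ into an annulus. We call its core $b$ the \emph{core of $\sigma$ and $\tau$}. A link which is disjoint from $\sigma\cup\tau$ and parallel to neither spans the annulus, and so crosses $b$ once. If $\sigma$ and $\tau$ are edges of a curve $x$, then $i(b,x)<i(c,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $x$ has as many ends on $c^+$ as on $c^-$, it has loops at both. A loop at one marked point which bounded a disk in $T_c$ would enclose the other marked point and leave no room for a loop there. So a loop at $c^+$ and a loop at $c^-$ are disjoint essential circles in $T_c$. They cut $\Sigma_c$ into two annuli, whose cores complete $c$ to a triple. Any loop disjoint from these two is parallel to one of them. All the assertions follow.

(2) The circle $\sigma\cup\tau$ is essential in $T_c$, because the links are not parallel. So its complement is an annulus. Each boundary circle of the annulus consists of copies of $\sigma$ and $\tau$, an arc of $c^+$ and an arc of $c^-$. Hence a link with both ends on one boundary circle is parallel to $\sigma$ or $\tau$. Finally, $b$ can be drawn to miss $\sigma\cup\tau$ and to cross every other edge of $x$ at most once.
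\end{proof}

We shall use the hyperelliptic involution $\pi$ once. For a hyperbolic metric on $\Sigma$, it preserves every simple closed geodesic and exchanges the two sides of every non-separating one \cite{HS}. So it exchanges the two pants of any triple. It also preserves the parallel class of each link $\sigma$ at $c$, since this class is determined by $\partial\NN(c\cup\sigma)$.

\section{Meridians and waves}

Let $H$ be a handlebody bounded by $\Sigma$. An \emph{$H$-meridian} is a curve which bounds a disk in $H$, and an \emph{$H$-system} consists of two distinct disjoint $H$-meridians. Any curve which completes an $H$-system to a triple is an $H$-meridian. An \emph{$H$-resolution} is a resolution consisting of $H$-meridians. We use the following standard facts, the first two of which come from outermost disks.
\begin{enumerate}
\item[(M1)] If two $H$-meridians $x$ and $c$ meet, then $x$ selects an $H$-resolution of $c$.
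\item[(M2)] Given a triple of $H$-meridians, any other $H$-meridian selects one of the three resolutions formed by this triple.
\item[(M3)] If $\sigma$ is a link at an $H$-meridian $c$, then $F=\NN(c\cup\sigma)$ is a once-punctured torus, $\partial F$ bounds a disk in $H$, and $\Sigma\ssm F$ contains a unique $H$-meridian.
\end{enumerate}

\begin{lemma}\label{lem:product}
Let $F\subset\Sigma$ be a once-punctured torus. Suppose that two disjoint $H$-meridians each meet $F$ in a single arc, and that these two arcs cut $F$ into a disk. Then $(H,F)$ is a product, that is, $(H,F)\cong(F\times I,F\times\{0\})$. In particular, every curve which misses $\partial F$ is primitive in $H$.
\end{lemma}

\begin{proof}
The ends of the two arcs alternate along $\partial F$, so the two meridians also cut $\Sigma\ssm F$ into a disk. Cut $H$ along the two meridian disks. On each of the four scars, join the two points of $\partial F$ by an arc. We obtain a ball whose boundary is divided into two disks by one circle. This is a product $D^2\times I$ in which the scars are vertical, and regluing gives $F\times I$. A curve in $F\times\partial I$ crosses the boundary of a suitable disk $(\text{arc})\times I$ exactly once.
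\end{proof}

The next theorem says that a genus two diagram of $M$ is standard or has a wave. We state the weak form which we need.

\begin{theorem}[Homma--Ochiai--Takahashi \cite{HOT}, Negami--Okita \cite{NO}]\label{thm:wave}
Let $(V,W)$ be a genus two Heegaard splitting of $S^3$ or of $(S^2\times S^1)\# L(r,s)$. Given a $V$-system and a $W$-system, one of the following holds.
\begin{enumerate}
\item Each of the four curves misses some curve of the other system.
\item One of the systems can be ordered as $c,c_1$ and extended to a resolution $(c;c_1,c_2)$ which both curves of the other system avoid.
\end{enumerate}
\end{theorem}

When $L(r,s)=S^2\times S^1$, the handlebodies $V$ and $W$ have the same meridians, and the statement follows from an outermost disk argument.

\section{Primitive slopes}

Let $K\subset M$ be as in Theorem~\ref{thm:main}, with exterior $X$ and meridional slope $\mu$. Let $\lambda\ne\mu$ be a slope whose filling is a lens space $L$, and let $K'\subset L$ be the core of this filling. A slope is \emph{integral} if it has distance one from $\mu$.

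Consider a genus two Heegaard splitting $X=U\cup_\Sigma W$, where $W$ is a handlebody and $U$ is a compression body. Up to isotopy, $U$ has a unique non-separating compressing disk $C$, and every compressing disk of $U$ is disjoint from $C$. Put $\gamma=\partial C$. Filling $U$ along $\mu$ and along $\lambda$ gives handlebodies $V$ and $V'$, with
\[ M=V\cup_\Sigma W, \qquad L=V'\cup_\Sigma W. \]
Cutting $V$ or $V'$ along $C$ gives a solid torus with core $K$ or $K'$ respectively.

We identify $T_\gamma$ with $\partial X$, so that each curve other than $\gamma$ which misses $\gamma$ has a slope. It is a $V$-meridian exactly when its slope is $\mu$, and a $V'$-meridian exactly when its slope is $\lambda$. The waves of a $V$-resolution of $\gamma$ are circles of slope $\mu$ in $T_\gamma$, and those of a $V'$-resolution have slope $\lambda$.

\begin{lemma}\label{lem:gamma}\hfill
\begin{enumerate}
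\item Every $W$-meridian meets $\gamma$ at least twice.
\item If $x$ is a $V$-meridian, $y$ is a $V'$-meridian and $i(x,y)\le1$, then both miss $\gamma$.
\item A $V'$-meridian which meets $\gamma$ has an $m_1m_2$-seam for every $V$-resolution $(\gamma;m_1,m_2)$.
\item For each $W$-meridian $\delta$, either $\gamma$ avoids a $W$-resolution of $\delta$, or $\delta$ avoids a $V$-resolution of $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The manifold $X$ is irreducible and is not a solid torus, so $\partial X$ is incompressible. Hence no $W$-meridian misses $\gamma$. If one met $\gamma$ once, (M3) would give another which misses $\gamma$.

(2) Suppose that $x$ meets $\gamma$; the other case is symmetric. By (M1), $x$ has loops of slope $\mu$ at $\gamma^+$ and at $\gamma^-$. If $y=\gamma$, then clearly $i(x,y)\ge2$. If $y\ne\gamma$ misses $\gamma$, it has slope $\lambda$ and crosses both loops. If $y$ meets $\gamma$, it has loops of slope $\lambda$, and its loop at $\gamma^\pm$ crosses the loop of $x$ at $\gamma^\mp$. In each case $i(x,y)\ge2$.

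(3) A loop of this meridian at $\gamma$ has slope $\lambda$, so it crosses both $m_1$ and $m_2$.

(4) Choose systems $\{\gamma,\alpha\}$ for $V$ and $\{\delta,\ep\}$ for $W$ with the least total number of intersections. By (1), the second alternative of Theorem~\ref{thm:wave} holds. Since $\gamma$ meets $\delta$, a resolution of $\alpha$ or of $\ep$ would lower the total. So the theorem gives a resolution of $\gamma$ or of $\delta$.
\end{proof}

\begin{definition}\label{def:primitive}
A slope on $\partial X$ is \emph{primitive} if, for some genus two splitting of $X$, it is the slope of a curve in $\Sigma_\gamma$ which is primitive in $W$.
\end{definition}

\begin{proposition}\label{pro:integral}
If $\lambda$ is primitive, then $K$ is doubly primitive. If $\lambda$ is also integral, it is the surface slope of a doubly primitive position.
\end{proposition}

\begin{proof}
A curve in $\Sigma_\gamma$ of integral slope is a longitude of the solid torus obtained by cutting $V$ along $C$. It is therefore isotopic to $K$ and primitive in $V$, and its slope is its surface slope. So it suffices to find a primitive integral slope.

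Fix a splitting which shows that $\lambda$ is primitive. Consider curves $p\subset\Sigma_\gamma$ of slope other than $\mu$, together with $W$-meridians $\delta$ such that $i(\delta,p)=1$. Choose these with $i(\delta,\gamma)$ minimal, and apply Lemma~\ref{lem:gamma}(4).

\smallskip
\noindent{\it Case 1: $\gamma$ avoids a $W$-resolution $(\delta;e_1,e_2)$.}
Both $e_j$ meet $\gamma$, so both meet it fewer times than $\delta$ does. Hence neither meets $p$ exactly once, and $p$ does not avoid the resolution. As $p$ is disjoint from $\gamma$, it follows that $\gamma$ has no loop at $\delta$. Each link of $\gamma$ at $\delta$ crosses $e_1\cup e_2$ once, so none is parallel to $p$.

If two non-parallel links of $\gamma$ crossed the same $e_j$, the other one would be their core and would meet $p$ once, by Lemma~\ref{lem:torus}(2). So the links form exactly two parallel classes, one crossing $e_1$ and one crossing $e_2$. Their core $b$ lies in $\Sigma_\gamma$ and meets each of $p$ and $e_1$ once. Since $i(e_1,\gamma)<i(\delta,\gamma)$, minimality forces $b$ to have slope $\mu$. Thus the slope of $p$ is integral.

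\smallskip
\noindent{\it Case 2: $\delta$ avoids a $V$-resolution of $\gamma$.}
The curve $p$ crosses both waves, so $\delta$ has no loop at $\gamma$. Two non-parallel links of $\delta$ form a circle in $T_\gamma$ which meets a wave only at a marked point. So their core has distance at most one from $\mu$.

Now $p$ crosses exactly one link $\tau$ of $\delta$, and no other link of $\delta$ is parallel to $\tau$. There are other links, by Lemma~\ref{lem:gamma}(1). If two of them are non-parallel, then $p$ is their core and its slope is integral. Otherwise let $b$ be the core of $\tau$ and one of the others. It misses $\delta$, meets $p$ once, and has distance at most one from $\mu$. Twisting $p$ along $b$ gives curves in $\Sigma_\gamma$ which meet $\delta$ once and realize every slope at distance one from $b$. One of these slopes is integral.
\end{proof}

\section{Criteria for a primitive slope}

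A \emph{dual pair} $(\delta,p)$ consists of a $W$-meridian $\delta$ and a $V'$-meridian $p$ with $i(\delta,p)=1$. We say that $K'$ is \emph{one-bridge} if some Heegaard torus of $L$ cuts it into two arcs, each boundary parallel in its solid torus.

\begin{theorem}[Gabai {\cite[Theorem 1.1]{Ga2}}]\label{thm:gabai}
Suppose that a knot in a solid torus does not lie in a ball and has a non-trivial surgery which gives a solid torus. Then it is a $0$- or $1$-bridge braid. In particular, it is isotopic to the union of an arc in the boundary torus and an arc in a meridian disk.
\end{theorem}

\begin{lemma}\label{lem:criteria}
Each of the following conditions implies that $\lambda$ is primitive.
\begin{enumerate}
\item The knot $K'$ is one-bridge.
\item There are a dual pair $(\delta,p)$ and a $V$-meridian $k$ such that $k$ is primitive in $V'$ and $k\cap\delta$ lies in an arc of $k$ disjoint from $p$.
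\item Some $W$-meridian $\delta$ is primitive in both $V$ and $V'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $H_1,H_2$ be the two solid tori and put $t_j=K'\cap H_j$. Then $H_1\cup\NN(t_2)$ and $H_2\ssm\NN(t_2)$ give a genus two splitting of $X$, in which $C$ is a meridian disk of $H_1$ disjoint from $t_1$. A meridian circle of $t_2$ misses $C$, has slope $\lambda$, and crosses a bridge disk of $t_2$ once.

(2) Let $y$ be a $V'$-meridian which meets $k$ once. By Lemma~\ref{lem:gamma}(2), both $k$ and $y$ lie in $\Sigma_\gamma$. So $k$ is a longitude of $V'$ cut along $C$, and is isotopic to $K'$ in $L$. Write $k=k_0\cup k_1$, where the arc $k_0$ misses $\delta$ and the arc $k_1$ misses $p$.

Let $Z\subset L$ be $\Sigma\times I$ with $2$-handles attached along $\delta\times\{0\}$ and $p\times\{1\}$. Its complement consists of two solid tori. Let $N$ be a thin neighborhood of $\delta\cup p$ which misses $\partial k_0$. The union of $N\times I$ with the two handles is a ball, so the product structure on $(\Sigma\ssm N)\times I$ extends to $Z\cong T^2\times I$. Now $k$ is isotopic to
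\[ (k_0\times\{0\})\ \cup\ (\partial k_0\times I)\ \cup\ (k_1\times\{1\}). \]
This consists of an arc in each boundary torus of $Z$ and two vertical arcs. It is one-bridge with respect to $T^2\times\{\frac12\}$, and (1) applies.

(3) Let $Y$ be $U$ with a $2$-handle attached along $\delta$. If $Y$ were reducible, Haken's lemma \cite{CG} would give an essential simple closed curve in $\Sigma$ bounding disks in both $U$ and $W$. It would miss $\gamma$, and so would some $W$-meridian, contrary to Lemma~\ref{lem:gamma}(1). So $Y$ is irreducible. Its fillings along $\mu$ and $\lambda$ are solid tori by hypothesis, and the second is a Heegaard solid torus of $L$ containing $K'$. By Theorem~\ref{thm:gabai}, $K'$ is one-bridge.
\end{proof}

\begin{lemma}\label{lem:seifert}
Let $\Sigma=F_0\cup F_1$, where $F_0$ and $F_1$ are once-punctured tori with common boundary $\rho$. Suppose that $\rho$ bounds a disk in $W$ and that $(V',F_0)$ is a product. Let $\delta\subset F_0$ and $\ep\subset F_1$ be the $W$-meridians. Suppose that some $V$-meridian $k$ either misses $\rho$, or crosses $\rho$ in two points and meets $\delta\cup\ep$. Then $\lambda$ is primitive.
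\end{lemma}

\begin{proof}
Both $\delta$ and $\ep$ are primitive in $V'$, so each belongs to a dual pair. If $k$ misses $\rho$, then it is primitive in $V'$ and misses $\delta$ or $\ep$, so Lemma~\ref{lem:criteria}(2) applies.

Otherwise $k$ cuts each $F_j$ into an annulus, with core $f_j$. By symmetry we may assume that $k$ meets $\delta$. Let $N$ be the solid torus obtained by cutting $V$ along a disk bounded by $k$. Then $M\ssm N$ is $W$ with a $2$-handle attached along $k$. The disk in $W$ bounded by $\rho$, extended by a band across this handle, is an annulus which cuts $M\ssm N$ into two solid tori.

So $M$ is a union of three solid tori which meet pairwise in annuli, with cores parallel to $f_0$ and $f_1$. These annuli wind around the three solid tori
\[ u_0=i(k,\delta)\ge1,\qquad u_1=i(k,\ep)\qquad\text{and}\qquad u_2 \]
times, where $u_2$ refers to $N$.

If $u_0=1$ or $u_1=1$, then Lemma~\ref{lem:criteria}(3) applies. If $u_2=0$, then $f_0$ is a $V$-meridian which misses $\rho$, a case already treated. If $u_2=1$, then $k$ and a meridian of $N$ satisfy the hypothesis of Lemma~\ref{lem:product} for $(V,F_0)$. So $\delta$ is primitive in $V$, and Lemma~\ref{lem:criteria}(3) applies again.

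There remains the case $u_0,u_2\ge2$ and $u_1\ne1$. If $u_1=0$, then $M$ is a connected sum of lens spaces of orders $u_0$ and $u_2$. If $u_1\ge2$, then $M$ is Seifert fibered over $S^2$ with three exceptional fibers. Such manifolds are not $S^3$ and contain no non-separating sphere, so this case does not occur.
\end{proof}

\chap{The curves $\delta$ and $p$ and their guards}\label{ch:guards}

\section{Fixing a dual pair}

Fix a genus two splitting of $X$. The following theorem says that dual pairs exist.

\begin{theorem}[Waldhausen \cite{Wal}, Bonahon--Otal \cite{BO}]\label{thm:BO}
Every genus two Heegaard splitting of a lens space is stabilized.
\end{theorem}

We argue by contradiction, and make the following assumption until the end of Section~\ref{sec:admissible}.

\begin{assumption}\label{ass:minimal}
The slope $\lambda$ is not primitive, and $(\delta,p)$ is a dual pair for which $\bigl(i(p,\gamma),\,i(\delta,\gamma)\bigr)$ is lexicographically minimal.
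\end{assumption}

The $V'$-meridian of any dual pair meets $\gamma$. Indeed, it is not $\gamma$, by Lemma~\ref{lem:gamma}(1), and if it lay in $\Sigma_\gamma$ then $\lambda$ would be primitive. So $\gamma$ selects a $V'$-resolution $(p;a,a')$. The curves $a$ and $a'$ meet $\gamma$ fewer times than $p$ does, so \emph{neither is primitive in $W$}.

\begin{lemma}\label{lem:regular}
After possibly exchanging $a$ and $a'$, the curve $\delta$ meets each pair of pants of $(p;a,a')$ in one $pa$-seam and $n\ge2$ $aa'$-seams. In each pair of pants, the $aa'$-seams all run in the same direction.
\end{lemma}

\begin{proof}
Suppose that one of the pants contains a loop of $\delta$ at $a$ or $a'$, or two $aa'$-seams of $\delta$ running in opposite directions. A loop of $\gamma$ at $p$ in this pair of pants then crosses $\delta$ in both directions. So it contains a loop $\sigma$ of $\gamma$ at $\delta$ which is disjoint from $p$.

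Apply Lemma~\ref{lem:gamma}(4). If $\delta$ avoids a $V$-resolution of $\gamma$, then it crosses $\gamma$ in one direction only, by Lemmas~\ref{lem:gamma}(3) and~\ref{lem:avoid}(2). This contradicts the existence of $\sigma$. If $\gamma$ avoids a $W$-resolution $(\delta;e_1,e_2)$, then $\sigma$ is one of its waves, so $p$ avoids it too. Hence some $(e_j,p)$ is a dual pair. But $i(e_j,\gamma)<i(\delta,\gamma)$, which contradicts minimality.

Since $i(\delta,p)=1$, exactly one arc of $\delta$ in each pair of pants ends on $p$, say a $pa$-seam. If there are $n$ $aa'$-seams, then $i(\delta,a')=n$ and $i(\delta,a)=n+1$. Neither number is $1$, so $n\ge2$.
\end{proof}

The arcs of $\delta$ thus cut each pair of pants into $n-1$ rectangles and one octagon. Each rectangle has two sides on $\delta$, one on $a$ and one on $a'$. The last two are links at $\delta$, because the seams run in the same direction. The octagon has four sides on $\delta$, one on $p$ and three on $a\cup a'$.

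\begin{definition}
A \emph{guard} of $(\delta,p)$ is a parallel class of links at $\delta$ which contains a side of one of these rectangles.
\end{definition}

There is at least one guard, since $n\ge2$. The next lemma uses only the conclusion of Lemma~\ref{lem:regular}, and not the minimality of $(\delta,p)$.

\begin{lemma}\label{lem:guards}
Let $g$ be the number of guards.
\begin{enumerate}
\item The edge of $p$ at $\delta$ belongs to no guard.
\item Exactly $3-g$ edges of $a\cup a'$ at $\delta$ belong to no guard.
\item If a curve $k$ selects $(p;a,a')$, then each guard contains at least two edges of $k$ at $\delta$, which lie in loops of $k$ at $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The edges of $p\cup a\cup a'$ cut $\Sigma_\delta$ into the rectangles and the two octagons. The strip between two parallel edges is a union of rectangles. So the edges in a guard are those of a \emph{band}, by which we mean a maximal row of adjacent rectangles. An edge belongs to no guard exactly when it has an octagon on both sides. This proves (1).

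Draw $\delta,p,a,a'$ as geodesics. The involution $\pi$ preserves each band and exchanges the two pants. So each band contains rectangles from both pants, and has one outer edge on each octagon. Fix one octagon. Of its three sides on $a\cup a'$, exactly $g$ are outer edges of bands, and the others are the edges which belong to no guard. This proves (2).

In (3), $k$ has a loop at $p$ in each pair of pants. This loop separates $a$ from $a'$, so it runs across every rectangle there from one $\delta$-side to the other. Each band has rectangles in both pants, and (3) follows.
\end{proof}

\section{The curve $\delta$ has at least two guards}

\begin{proposition}\label{pro:two}
If $g\ge2$, there is no $W$-resolution $(\delta;e_1,e_2)$ such that every guard crosses $e_1\cup e_2$ exactly once.
\end{proposition}

\begin{proof}
Suppose that there is one. If two guards cross $e_1$, say, then $e_2$ is their core. By Lemma~\ref{lem:guards}, both guards contain edges of $\gamma$ and neither contains $p$. So Lemma~\ref{lem:torus}(2) gives $i(e_2,p)=1$ and $i(e_2,\gamma)<i(\delta,\gamma)$, which contradicts minimality.

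Hence $g=2$, and the two bands $B_1,B_2$ can be numbered so that $e_j$ crosses $B_j$ once and misses the other band. Let $\delta^\circ$ be $\delta$ with a small interval around $\delta\cap p$ removed, and put
\[ F=\NN(\delta^\circ\cup B_1\cup B_2). \]
The bands cut $\Sigma_\delta$ into an annulus, which $p$ spans. So $\Sigma\ssm F$ is an annulus with a strip attached at $\delta\cap p$ joining its two boundary circles. Thus $\Sigma\ssm F$ and $F$ are once-punctured tori.

Each of $\delta$ and $e_1$ meets $F$ in one arc, and these two arcs cut $F$ into a disk. By Lemma~\ref{lem:product}, every curve in $F$ is primitive in $W$. By Lemma~\ref{lem:guards}(2), only one edge of $a\cup a'$ lies outside the bands, so $a$ or $a'$ lies in $F$. This is a contradiction.
\end{proof}

\section{The curve $\delta$ has one guard}

Suppose that $g=1$, and let $B$ be the band. Put $F_0=\NN(\delta\cup B)$, and let $F_1$ be the complementary once-punctured torus. By (M3), $\partial F_0$ bounds a disk in $W$ and $F_1$ contains a $W$-meridian $\ep$. We show that $\ep$ can play the same role as $\delta$.

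\begin{proposition}\label{pro:one}
If $g=1$, then $(V',F_0)$ is a product. Moreover, there is a dual pair $(\ep,q)$ such that the conclusion of Lemma~\ref{lem:regular} holds for $\ep$ and the resolution $(q;d,d')$ selected by $\gamma$. This pair has exactly one guard, and it lies in $F_1$.
\end{proposition}

\begin{proof}
The curve $p$ meets $F_0$ in one arc, which crosses $\delta$ once. A curve in $F_0$ disjoint from this arc meets $\delta$ once, so neither $a$ nor $a'$ lies in $F_0$. By Lemma~\ref{lem:guards}(2), each of them has exactly one edge outside $B$. Hence $p$, $a'$ and $a$ each meet $F_0$ in one arc, and these arcs cross $\delta$ algebraically $1$, $n$ and $n+1$ times. They are therefore essential and pairwise non-parallel. By Lemma~\ref{lem:product}, $(V',F_0)$ is a product.

Call a $V'$-meridian \emph{vertical} if it crosses $\partial F_0$ in two points. Such a curve bounds a disk $(\text{arc})\times I$. So the vertical meridians are the vertices of the Farey tessellation of the essential arcs in $F_0$. Each Farey triangle is a triple, and $\{p,a,a'\}$ is one of them.

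By Lemma~\ref{lem:seifert} and Assumption~\ref{ass:minimal}, $\gamma$ is not vertical. So by (M2), each triangle has a \emph{top}, that is, a vertex $z$ such that $\gamma$ selects the resolution $(z;z_1,z_2)$ formed by the triangle. The top meets $\gamma$ more often than the other two vertices do. By Lemma~\ref{lem:torus}(1), no vertex is the top of two triangles.

It follows that if $z$ is the top of $\{z,z_1,z_2\}$, then the top of an adjacent triangle $\{z,z_j,z_3\}$ is the new vertex $z_3$. By induction, every vertex on the same side of the edge $z_1z_2$ as $z$ is a top.

Now choose the triangle $\{z,z_1,z_2\}$ whose top $z$ has $i(z,\gamma)$ minimal. The top of the other triangle on $z_1z_2$ cannot be $z_1$ or $z_2$, so it is the third vertex. Thus every vertex other than $z_1$ and $z_2$ is a top. Also $i(z_j,\gamma)<i(z,\gamma)\le i(p,\gamma)$, so neither $z_j$ is primitive in $W$.

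Among the vertical meridians which meet $\ep$ once, choose $q$ with $i(q,\gamma)$ minimal. It is not $z_1$ or $z_2$, so it is the top of a triangle $\{q,d,d'\}$. By the choice of $q$, neither $d$ nor $d'$ meets $\ep$ exactly once.

The three curves cut $F_1$ into two hexagons, one in each pair of pants. As a curve in a once-punctured torus, $\ep$ crosses each of the three in one direction only, and one of the three intersection numbers is the sum of the other two. So, after naming $d$ and $d'$ suitably, $i(\ep,d')=n'$ and $i(\ep,d)=n'+1$ with $n'\ge2$. This gives the conclusion of Lemma~\ref{lem:regular}. The rectangles lie in the hexagons, and all links at $\ep$ inside $F_1$ are parallel. Hence there is exactly one guard.
\end{proof}

\chap{Proof of the main theorem}\label{ch:proof}

\section{Admissible resolutions}\label{sec:admissible}

We now fix a $W$-system $\{\delta,\ep\}$ and a set of guards.

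\smallskip
\noindent\underline{Case $g\ge2$}: We use the guards of $(\delta,p)$. The curve $\ep$ is the $W$-meridian which misses $\delta$ and one chosen guard; it exists by (M3).

\smallskip
\noindent\underline{Case $g=1$}: We take $\ep$ and $q$ from Proposition~\ref{pro:one}, and use both the guard of $(\delta,p)$ and the guard of $(\ep,q)$.

\smallskip
The minimality in Assumption~\ref{ass:minimal} will not be used again. So when $g=1$, the data $(\delta,p,a,a',F_0)$ and $(\ep,q,d,d',F_1)$ play symmetric roles. In this case, each condition or statement below about the first is understood to include its counterpart for the second.

A $V$-system is \emph{guarded} if it has an edge in every guard.

\begin{lemma}\label{lem:guarded}
Let $\{k_1,k_2\}$ be a guarded $V$-system, and suppose that the first alternative of Theorem~\ref{thm:wave} fails for $\{k_1,k_2\}$ and $\{\delta,\ep\}$. Then, after possibly exchanging $k_1$ and $k_2$, there is a $V$-resolution $(k_2;k_1,k_3)$ which $\delta$ and $\ep$ avoid.
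\end{lemma}

\begin{proof}
By Theorem~\ref{thm:wave}, it is enough to show that $k_1$ and $k_2$ cannot both avoid a resolution $(\ep;\delta,e)$ or $(\delta;\ep,e)$. Some guard of $(\delta,p)$ misses $\ep$. An edge in this guard joins the two sides of $\delta$, so it crosses $e$ and contains a $\delta e$-seam. This excludes $(\ep;\delta,e)$. The resolution $(\delta;\ep,e)$ is excluded by symmetry if $g=1$, and by Lemma~\ref{lem:avoid}(1) and Proposition~\ref{pro:two} if $g\ge2$.
\end{proof}

\begin{definition}
A $V$-resolution $(k;k_1,k_2)$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] $\delta$ and $\ep$ avoid it,
\item[(A2)] $p$ has a $k_1k_2$-seam, and
\item[(A3)] one of $k,k_1,k_2$ selects $(p;a,a')$.
\end{enumerate}
When $g=1$, conditions (A2) and (A3) are required for $q$ as well.
\end{definition}

\begin{lemma}\label{lem:exists}
There is an admissible resolution.
\end{lemma}

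\begin{proof}
Choose a $V$-system $\{\gamma,\alpha\}$ with $i(\alpha,\delta)+i(\alpha,\ep)$ minimal. It is guarded, by Lemma~\ref{lem:guards}(3), and $\gamma$ meets both $\delta$ and $\ep$. So Lemma~\ref{lem:guarded} applies. A resolution of $\alpha$ would contradict the choice of $\alpha$, so we obtain a $V$-resolution of $\gamma$ satisfying (A1). It satisfies (A2) by Lemma~\ref{lem:gamma}(3), and (A3) because it contains $\gamma$.
\end{proof}

\begin{proposition}\label{pro:main}
Assumption~\ref{ass:minimal} leads to a contradiction. Hence $\lambda$ is primitive.
\end{proposition}

\begin{proof}
Choose an admissible resolution $(k;k_1,k_2)$ with $i(k,\delta)$ minimal. By (A1), (A2) and Lemma~\ref{lem:avoid}(2), the curve $\delta$ consists of $kk_1$-seams and $kk_2$-seams, and it crosses each of $k,k_1,k_2$ in one direction only.

\begin{claim}\label{cl:guarded}
The system $\{k_1,k_2\}$ is guarded, and both of its curves meet $\delta$.
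\end{claim}

\begin{proof}[Proof of the claim]
If $k_1$ or $k_2$ selects $(p;a,a')$, it has an edge in every guard of $(\delta,p)$, by Lemma~\ref{lem:guards}(3). Otherwise $k$ selects it, and has two edges in each guard. These two edges bound a strip in $\Sigma_\delta$. An end of the strip is an arc of $\delta$ with both endpoints on $k$, so it crosses $k_1\cup k_2$. The edge of $k_1\cup k_2$ which enters the strip there belongs to the same guard.

Suppose that $k_1$, say, misses $\delta$. Then each guard of $(\delta,p)$ contains an edge of $k_2$, so $k_1$ misses all of these guards. If $g\ge2$, then $k_1$ is the core of two guards, so $i(k_1,p)=1$ by Lemmas~\ref{lem:guards}(1) and~\ref{lem:torus}(2). This contradicts Lemma~\ref{lem:gamma}(2), since $p$ meets $\gamma$. If $g=1$, then $k_1$ misses $\partial F_0$, and Lemma~\ref{lem:seifert} contradicts Assumption~\ref{ass:minimal}.
\end{proof}

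By the claim and Lemma~\ref{lem:guarded}, we may number $k_1,k_2$ so that there is a $V$-resolution $(k_2;k_1,k_3)$ which $\delta$ and $\ep$ avoid. We have
\[ i(k_3,\delta)\le i(k_2,\delta)<i(k,\delta), \]
so $k_3\ne k$. Take a $k_1k_2$-seam of $p$ in the old triple $\{k,k_1,k_2\}$. Apart from $k_1$ and $k_2$, the only curve which misses $k_1\cup k_2$ and this seam is $k$. So the seam crosses $k_3$, and $p$ has a $k_1k_3$-seam in the new triple.

The new resolution therefore satisfies (A1) and (A2). By the choice of $k$, it fails (A3). If $g=1$ and it fails only for $q$, we exchange the roles of $(\delta,p)$ and $(\ep,q)$.

Thus neither $k_1$ nor $k_2$ selects $(p;a,a')$, and so $k$ does. As $k_1$ and $k_2$ are disjoint from $k$, Lemma~\ref{lem:torus}(1) shows that they avoid $(p;a,a')$ and have no loops at $p$. In particular, $p$ crosses each of them in one direction only.

\begin{claim}\label{cl:onearc}
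The set $k_1\cap\delta$ lies in a single edge of $k_1$ at $p$.
\end{claim}

\begin{proof}[Proof of the claim]
Orient the curves so that $\delta$ crosses both $k_1$ and $k_2$ positively. In one pair of pants of the old triple, $\delta$ always leaves through $k_1\cup k_2$. A $k_1k_2$-seam of $p$ there enters through one of these curves and leaves through the other. Hence every crossing of $p$ with $k_1$ has the opposite sign to every crossing of $p$ with $k_2$.

Now let $Q$ be the pair of pants of the new triple which does not contain the point $\delta\cap p$. Since $\delta$ avoids $(k_2;k_1,k_3)$, its arcs in $Q$ which end on $k_1$ are parallel $k_1k_2$-seams. They span a strip $R\subset Q$, and the arc $R\cap k_1$ contains all of $k_1\cap\delta$.

An arc of $p$ in $Q$ starting on $R\cap k_1$ could not cross $\delta$, so it would run along $R$ to $k_2$. It would then cross $k_1$ and $k_2$ with equal signs, as $\delta$ does. So $p$ misses $R\cap k_1$.
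\end{proof}

\begin{claim}\label{cl:twice}
The curve $k_1$ meets each of $a$ and $a'$ at least twice.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose that $i(k_1,a)\le1$; the argument for $a'$ is the same. By Lemma~\ref{lem:gamma}(2), both $k_1$ and $a$ miss $\gamma$. Neither is $\gamma$, because $\gamma$ has a loop at $p$ and they do not. So they have the distinct slopes $\mu$ and $\lambda$, and $i(k_1,a)=1$. Thus $k_1$ is primitive in $V'$. By Claim~\ref{cl:onearc} and Lemma~\ref{lem:criteria}(2), $\lambda$ is primitive, contrary to Assumption~\ref{ass:minimal}.
\end{proof}

Each edge of $k_1$ at $p$ is a link which crosses $a\cup a'$ once, and only one of these edges meets $\delta$. By Claim~\ref{cl:twice}, there are two such links $\tau,\tau'$ which are disjoint from $\delta$, with $\tau$ crossing $a$ and $\tau'$ crossing $a'$. They are not parallel, so they cut $\Sigma_p$ into an annulus.

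The curve $\delta$ gives a link at $p$ which meets both $a$ and $a'$. It is therefore parallel to neither $\tau$ nor $\tau'$, and it spans the annulus. Cutting the annulus along $\delta$ leaves a disk with exactly two sides on $\delta$. Consequently,
\begin{equation}\tag{$*$}
\text{all links at $\delta$ which are disjoint from $p\cup\tau\cup\tau'$ are parallel.}
\end{equation}

By Lemma~\ref{lem:guards}(3), each guard of $(\delta,p)$ contains a subarc of $k$ disjoint from $p$. This subarc is also disjoint from $\tau\cup\tau'\subset k_1$. So $(*)$ shows that $g=1$.

The edges of $k_1$ at $\delta$ are links. All but one of them lie inside the edge of Claim~\ref{cl:onearc}, so by $(*)$ they belong to the guard. Hence $k_1$ can be drawn to cross $\partial F_0$ in at most two points. Since $k_1$ meets $\delta$, Lemma~\ref{lem:seifert} shows that $\lambda$ is primitive. This contradicts Assumption~\ref{ass:minimal}.
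\end{proof}

\section{The proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lambda$ be the slope of a non-trivial lens space surgery on $K$. By Proposition~\ref{pro:main}, $\lambda$ is primitive. By Proposition~\ref{pro:integral}, $K$ is doubly primitive, with surface slope $\lambda$ if $\lambda$ is integral.
\end{proof}

\end{document}
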